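# Order-one Raman and Brillouin instabilities in the two-fluid Euler–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Zakharov WKB approximation to the two-fluid Euler–Maxwell system is unstable for every nonzero wavenumber. Perturbations of size $\varepsilon^K$, with $K$ arbitrary, grow to size one. Above the Raman threshold this takes time $O(\varepsilon^{1/2}|\ln\varepsilon|)$. Below it, a Brillouin resonance produces the same growth in time $O(\varepsilon^{1/4}|\ln\varepsilon|)$. We follow the exact solution through the nonlinear stage: locally, the incident wave is completely depleted, then returns with the opposite sign. Both time scales are optimal outside an explicit band of wavenumbers.

## 1. Introduction

A WKB solution of arbitrarily high order can fail because its oscillations feed resonant waves. Dumas, Lu and Texier [1] proved that this happens to the Zakharov approximation of a laser pulse in a plasma. They assume $|k|>\sqrt3$, a small electronic sound speed, and stretched-exponential transverse decay of the amplitude. Their perturbations grow from $\varepsilon^K$ to $\varepsilon^{K'}$, for any $K'>0$, in time $O(\sqrt\varepsilon|\ln\varepsilon|)$.

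We strengthen that theorem in three ways. The perturbation reaches size one. Every $k\neq0$ is covered, including those with no Raman resonance. The smallness and decay assumptions are removed.

### 1.1. The Euler–Maxwell equations

Fix $\theta\in(0,1)$ and $\alpha>0$, denoted $\theta_e$ and $\alpha_{ie}$ in [1]. The unknown $u=(B,E,v,n,v_i,n_i)$ depends on $t$ and $(x,y)\in\mathbb R\times\mathbb R^2$, and solves

$$
\text{(EM)}\quad\left\{\begin{aligned}
&\partial_tB+\nabla\times E=0,\qquad \partial_tE-\nabla\times B=\varepsilon^{-1}e^{\sqrt\varepsilon n}v-\theta^{-1}\varepsilon^{-1/2}e^{\sqrt\varepsilon n_i}v_i,\\
&\partial_tv+\theta\sqrt\varepsilon\,v\cdot\nabla v+\theta\nabla n=-\varepsilon^{-1}(E+\theta\sqrt\varepsilon\,v\times B),\\
&\partial_tn+\theta\sqrt\varepsilon\,v\cdot\nabla n+\theta\nabla\cdot v=0,\\
&\partial_tv_i+\varepsilon v_i\cdot\nabla v_i+\alpha^2\sqrt\varepsilon\nabla n_i=\theta^{-1}\varepsilon^{-1/2}(E+\varepsilon v_i\times B),\\
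&\partial_tn_i+\varepsilon v_i\cdot\nabla n_i+\sqrt\varepsilon\nabla\cdot v_i=0 .
\end{aligned}\right.
$$

The system propagates the divergence equations

$$\nabla\cdot B=0,\qquad \theta\varepsilon^{3/2}\nabla\cdot E=e^{\sqrt\varepsilon n_i}-e^{\sqrt\varepsilon n}.\tag{1.1}$$

The electromagnetic, plasma and acoustic dispersion relations are

$$\lambda_\perp(\zeta)=\sqrt{1+|\zeta|^2},\qquad\lambda_\parallel(\zeta)=\sqrt{1+\theta^2|\zeta|^2},\qquad\omega_s(\zeta)=|\zeta|\sqrt{\alpha^2+\lambda_\parallel(\zeta)^{-2}}.$$

### 1.2. The Zakharov approximation

Let $k\ne0$, $\omega=\lambda_\perp(k)$ and $\phi_1=(kx-\omega t)/\varepsilon$. A *WKB solution* is a real formal solution of (EM) of the form

$$U_a=\sum_{j\ge0}\varepsilon^{j/2}\sum_{|q|\le q_j}u_{j,q}(t,x,y/\sqrt\varepsilon)\,e^{iq\phi_1},\qquad u_{j,q}\in C^\infty([0,T_a];H^\infty),$$

whose leading term is the light wave

$$2\,\mathrm{Re}\,\big[(ike_1\times g,\ i\omega g,\ g,\ 0,0,0)\,e^{i\phi_1}\big].$$

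Here $e_1=(1,0,0)$, and the complex amplitude $g(t,x,Y)$ is orthogonal to $e_1$. Such solutions are built on the Zakharov system; see [11, 8] and [1, Section 1.2]. Given $K$, we write $u_a$ for the truncation of $U_a$ at any order $j\ge2K$.

**Background.** Texier [12] proved stability for non-oscillating data, in another scaling, and raised the case $k\ne0$. Lu and Texier [9] gave an instability criterion for semilinear systems and applied it to model Raman and Brillouin equations. Unstable three-wave resonances also invalidate the NLS approximation of periodic water waves [10]. For (EM) with $k\neq0$, the strongest earlier result known to us is [1].

### 1.3. Main result

The *Raman condition* is

$$\text{(R)}\qquad\lambda_\perp(k_2)+\lambda_\parallel(k-k_2)=\omega\quad\text{for some }k_2\in\mathbb R.$$

It holds if $\omega\ge1+\lambda_\parallel(k)$, and hence under the assumptions of [1].

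**Theorem 1.** *Let $k\ne0$ and $g(0,\cdot)\not\equiv0$. Set $\kappa=1/2$ if* (R) *holds, and $\kappa=1/4$ otherwise. There is $\delta>0$ with the following property. For every $K>0$ and all small $\varepsilon$, there is a solution $u\in C([0,t_\varepsilon];H^\infty)$ of* (EM)*, with $t_\varepsilon\le C_K\varepsilon^\kappa|\ln\varepsilon|$, such that*

$$\|(\varepsilon\partial_x)^j(\sqrt\varepsilon\partial_y)^l(u-u_a)(0)\|_{L^2\cap L^\infty}\le C_{j,l}\,\varepsilon^K\quad\text{for all }j,l,\tag{1.2}$$

$$\|(E-E_a)(t_\varepsilon)\|_{L^\infty}\ge\delta.$$

*Every $\delta<2\lim_{\varepsilon\to0}\|E_a(0)\|_{L^\infty}$ is admissible, except possibly when* (R) *fails and $k^2,\theta^2$ are both rational. If $U_a$ satisfies* (1.1) *formally, then $u$ can be chosen to satisfy it exactly.*

### 1.4. A more precise statement, and optimality of the time scales

We distinguish two regimes, which together cover all $k\ne0$.

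- **Raman regime:** (R) holds. Set $\kappa=1/2$, $\omega_2=\lambda_\perp(k_2)$, $k_3=k-k_2$, $\omega_3=\lambda_\parallel(k_3)$, and
$$c=\frac{\theta^2k_3^2}{2\omega_3},\qquad\phi_2=\frac{k_2x-\omega_2t}\varepsilon.$$
- **Brillouin regime:** $\omega<1+\lambda_\parallel(k)$. Set $\kappa=1/4$, $\omega_2=\omega$, $\omega_s=\omega_s(2k)$, and
$$c=\frac{2k^2}{\omega_s\lambda_\parallel(2k)^4},\qquad\phi_2=-\frac{kx+\omega t}\varepsilon+\frac{\omega_s}{\sqrt\varepsilon}\Big(t+\frac{\omega x}k\Big).$$

In both regimes let $\gamma=|g|\sqrt{c/(2\omega_2)}$. These are the growth rates of the physics literature [7].

**Theorem 2.** *Consider either regime. There is $g_*\in(0,\infty]$, infinite unless the regime is Brillouin and $k^2,\theta^2\in\mathbb Q$, for which the following holds.*

*Let $p_0=(0,x_0,Y_0)$ satisfy $0<|g(p_0)|<g_*$. There are $\beta<\gamma(p_0)$, arbitrarily close to $\gamma(p_0)$, and $\chi\in C_c^\infty(\mathbb R^3_{x,Y})$ with $\chi(x_0,Y_0)=1$, such that for all $K,T_0>0$ and small $\varepsilon$, a solution satisfying* (1.2) *exists as long as*

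$$T:=\varepsilon^{-\kappa}t-K|\ln\varepsilon|/\beta\le T_0.$$

*With $\rho=\chi e^{\gamma T}$ and $Y=y/\sqrt\varepsilon$, its transverse electric field is, uniformly,*

$$E_\perp=2\,\mathrm{Re}\Big[ig\Big(\omega\frac{1-\rho^2}{1+\rho^2}e^{i\phi_1}+\sqrt{\omega\omega_2}\,\frac{2\rho}{1+\rho^2}e^{i\phi_2}\Big)\Big]+O(\varepsilon^{1/4}).\tag{1.3}$$

*The last assertion of Theorem 1 also holds.*

At $(x_0,Y_0)$, the incident wave thus vanishes at $T=0$ and then changes sign.

**Theorem 3.** *Set $\kappa=1/4$ if $0<(1-\theta^2)k^2<3$, and $\kappa=1/2$ otherwise. There are $c_1,K_0>0$ such that, for $K\ge K_0$ and small $\varepsilon$, every datum with*

$$\sum_{|l|\le3}\|(\varepsilon\partial_{x,y})^l(u-u_a)(0)\|_{L^2}\le\varepsilon^K$$

*generates a solution with $\|u-u_a\|_{L^\infty}\le\varepsilon^{K/2}$ for $0\le t\le c_1K\varepsilon^\kappa|\ln\varepsilon|$.*

The time scale in Theorem 1 is therefore optimal, except possibly when $(1-\theta^2)k^2\ge3$ and (R) fails. For small $\theta$ this band of wavenumbers has width $O(\theta^2)$. We prove instability there but do not determine its optimal time.

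### 1.5. An overview of the proof

As in Grenier's method [3], we combine a very accurate unstable approximate solution with a non-sharp energy estimate. The leading term is the classical heteroclinic orbit of the three-wave equations [6]. The correctors are constructed on $T\in(-\infty,T_0]$, so no optimal growth bound is needed.

In the Raman regime the standard energy estimate suffices. In the Brillouin regime it would lose a factor $\exp(C\varepsilon^{-1/4}|\ln\varepsilon|)$. We avoid this loss by treating four kinds of interaction separately.

- Non-resonant interactions are removed by a modified energy, as in [4].
- Resonances between frequencies of equal sign cancel in the wave-action norm.
- Resonances with zero-frequency modes are controlled by conservation laws. This is a form of transparency in the sense of [5, 12].
- The remaining resonances stay away from the planes $\xi\in k\mathbb Z$, and a decreasing exponential weight damps them. Analyticity is used against resonances in a similar way in [2].

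Sections 2 and 3 contain the algebra, Section 4 the approximate solution, and Section 5 the estimates. The theorems are proved in Section 6.

## 2. The equations in fast variables

Set $h=\sqrt\varepsilon$, $\mu=\sqrt h$, $\tau=t/\varepsilon$ and $X=(x,y)/\varepsilon$. From now on $\nabla$ is the gradient in $X$, with dual variable $\zeta=(\xi,\eta)$. We identify a wavenumber $k$ with $ke_1$. System (EM) becomes

$$\partial_\tau u+A(\nabla)u+hA_1(\nabla)u=hQ(u,u)+h^2R(u),\tag{2.1}$$

where $Q$ is symmetric bilinear and

$$\begin{aligned}
Au&=(\nabla\times E,\ -\nabla\times B-v,\ E+\theta\nabla n,\ \theta\nabla\cdot v,\ 0,\ 0),\\
A_1u&=(0,\ v_i/\theta,\ 0,\ 0,\ \alpha^2\nabla n_i-E/\theta,\ \nabla\cdot v_i),\\
Q(u,u)&=(0,\ nv,\ -\theta(v\cdot\nabla v+v\times B),\ -\theta v\cdot\nabla n,\ 0,\ 0),\\
R(u)&=\Big(0,\ \tfrac{e^{hn}-1-hn}{h^2}v-\tfrac{e^{hn_i}-1}{\theta h}v_i,\ 0,\ 0,\ \tfrac h\theta v_i\times B-v_i\cdot\nabla v_i,\ -v_i\cdot\nabla n_i\Big).
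\end{aligned}$$

We give $n_i$ the weight $\alpha^2$ in the scalar product. Then $A$ and $A_1$ are skew-adjoint. Let $\mathsf J$ be the projector onto the components $(v,n)$.

Define

$$S(\nabla)u=(\Omega,\tilde n,v_i,n_i),\qquad\Omega=B-\nabla\times v,\qquad\tilde n=n+\theta\nabla\cdot E.$$

Direct computation gives

$$SA=0,\qquad SQ(u,u)=\theta\big(\nabla\times(v\times\Omega),\ n\nabla\cdot v,\ 0,\ 0\big).\tag{2.2}$$

## 3. The characteristic variety and resonant frequencies

### 3.1. Eigenmodes

The range of $A(i\zeta)$ is $\ker S(i\zeta)$. We call its elements *fast*. They are parametrized by $(E,v)$, and on them $A$ acts by

$$(E,v)\mapsto(-\mathsf K_1v,\ \mathsf K_2E),\qquad\mathsf K_1=1+\mathrm{curl}^2,\quad\mathsf K_2=1-\theta^2\nabla\mathrm{div}.$$

The eigenvalues of $A$ are $i\lambda_j\in\{0,\pm i\lambda_\perp,\pm i\lambda_\parallel\}$, with orthogonal projectors $\Pi_j$. The projector $\Pi_0$ onto the kernel is smooth in $\zeta$.

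At $\zeta=(\xi,0)$, the transverse and longitudinal eigenvectors with eigenvalue $i\lambda$ are

$$e_\perp(a)=(i\xi e_1\times a,\ i\lambda a,\ a,0,0,0),\qquad e_\parallel=\Big(0,\ \frac{ie_1}{\theta\xi},\ \frac{\lambda e_1}{\theta\xi},\ 1,0,0\Big),$$

where $a\perp e_1$. Their squared norms are $2\lambda^2|a|^2$ and $2\lambda^2/(\theta\xi)^2$.

The map $S$ is an isomorphism on $\ker A$, and it conjugates $\Pi_0A_1\Pi_0$ to

$$A_s(\Omega,\tilde n,v_i,n_i)=\big(0,\ i\zeta\cdot v_i,\ i\zeta(\alpha^2n_i+\lambda_\parallel^{-2}\tilde n),\ i\zeta\cdot v_i\big).\tag{3.1}$$

The eigenvalues of $A_s$ are $0$ and $\pm i\omega_s(\zeta)$. At $\zeta=(2k,0)$, the acoustic eigenvector for $i\omega_s$ is

$$e_s=\Big(0,\ -2i\theta ke_1,\ 0,\ 1,\ \frac{\omega_s\lambda_\parallel^2}{2k}e_1,\ \lambda_\parallel^2\Big),\qquad|e_s|^2=2\Big(\frac{\omega_s\lambda_\parallel^2}{2k}\Big)^2.$$

### 3.2. Interaction coefficients

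If $\Omega=0$, the $v$ component of $Q(u,u)$ is $-\frac\theta2\nabla|v|^2$. The following lemma is immediate from this.

**Lemma 3.1.** *Consider plane waves with $\eta=0$.*

*(a) Two transverse waves generate only the longitudinal force $-\frac\theta2\nabla|v|^2$.*

*(b) A transverse wave and a longitudinal or acoustic wave generate only the transverse current $nv$.*

*(c) Two longitudinal waves generate a longitudinal vector.*

*The vectors generated in (a) and (b) are fast.*

Let $\ell$ index the eight vectors $\vec e_\ell=e_\perp(a_\ell)$ with $(\omega_\ell,k_\ell)=(\pm\omega,\pm k)$ and $a_\ell\in\{(0,1,0),(0,0,1)\}$. Let $-\ell$ index the conjugate vector. Define $B_\ell$ by

$$2Q(\vec e_\ell e^{ik_\ell X_1},we^{i\zeta\cdot X})=e^{i(\zeta+k_\ell)\cdot X}B_\ell(\zeta)w.$$

Then $B_\ell(\zeta)+i\theta(a_\ell\cdot\zeta)\mathsf J$ is a constant matrix. It only sends $n$ to the $E$ component and $(B,v)$ to the $v$ component.

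**Lemma 3.2.** *Let $w$ and $w'$ be fast eigenvectors at $\zeta$ and $\zeta+k_\ell$, whose frequencies $\lambda_j,\lambda_{j'}$ have the same sign. Then*

$$\langle B_\ell(\zeta)w,|A|^{-1}w'\rangle+\langle|A|^{-1}w,B_{-\ell}(\zeta+k_\ell)w'\rangle=0.$$

*Proof.* For fast vectors at a common frequency, the scalar product is $\mathsf K_1v\cdot\overline{v'}+\mathsf K_2E\cdot\overline{E'}$. Hence

$$\langle A^{-1}w,w'\rangle=\varsigma(w,w'):=v\cdot\overline{E'}-E\cdot\overline{v'}.$$

If $w$ is fast, so is $B_\ell w$, and its $(E,v)$ components are

$$\big(-i\theta(\zeta\cdot E)a_\ell,\ -i\theta(a_\ell\cdot v)(\zeta+k_\ell)\big).$$

Substitution gives $\varsigma(B_\ell w,w')+\varsigma(w,B_{-\ell}w')=0$. Finally, $|A|^{-1}=\pm iA^{-1}$ on $w$ and $w'$, with the same sign. ∎

### 3.3. Harmonics

Let $P_1=(\omega,k)$. Let $P_2=(\omega_2,k_2)$ in the Raman regime and $P_2=(\omega,-k)$ in the Brillouin regime, and put $P_3=P_1-P_2$. A *harmonic* is an element $P=(\omega_P,k_P)$ of $\mathbb ZP_1+\mathbb ZP_2$. Its phase is

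$$\phi_P=k_PX_1-\omega_P\tau+h\delta_P(\tau+\omega X_1/k).$$

Here $\delta_P=0$ in the Raman regime, and $\delta_{q_1P_1+q_2P_2}=q_2\omega_s$ in the Brillouin regime. The phases of $P_1$ and $P_2$ are $\phi_1$ and $\phi_2$.

We call $P$ *slow*, *transverse* or *longitudinal* if $|\omega_P|$ equals $0$, $\lambda_\perp(k_P)$ or $\lambda_\parallel(k_P)$. Such harmonics are *characteristic*. On the corresponding eigenspace of $A(ik_P)$, define the *detuning*

$$D_P=\delta_P\Big(1+\frac\omega k\partial_\xi\lambda_j(k_P)\Big)\ \text{ if }\omega_P\neq0,\qquad D_P=\delta_P-i\Pi_0A_1\Pi_0\ \text{ if }\omega_P=0.$$

It is Hermitian.

**Lemma 3.3.** *If $\omega_{P'}\ne0$, only finitely many characteristic $P$ have $P+P'$ characteristic.*

*Proof.* The characteristic set in the plane consists of a line and two hyperbolas with different asymptotes. It has no component in common with its translate by $P'$. ∎

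**Lemma 3.4.** *In the Brillouin regime, $\ker D$ consists of the following:*

- *the eigenspaces at $\pm P_1$, $\pm P_2$ and $0$;*
- *the acoustic eigenvectors at $\pm P_3$;*
- *at most one pair $\pm P_*$ of longitudinal harmonics.*

*We have $P_*=(m\omega,jk)$ with $m\ge2$ and $|j|\ge4$, and none of $P_*\pm P_1$, $P_*\pm P_2$ is transverse. Moreover, unless $k^2,\theta^2\in\mathbb Q$, a longitudinal harmonic and a transverse harmonic other than $\pm P_1,\pm P_2$ cannot both exist.*

*Proof.* The harmonics are $(m\omega,jk)$ with $m\equiv j\pmod 2$, and $q_2=(m-j)/2$. For $m=0$, the eigenvalues of $D$ are $q_2\omega_s$ and $q_2\omega_s\pm\omega_s(2q_2k)$. Since $\omega_s(\xi)/|\xi|$ is strictly decreasing in $|\xi|$, only the mean mode and the stated acoustic waves lie in the kernel.

Let $m\ge1$. The transverse and longitudinal conditions are

$$(j^2-m^2)k^2=m^2-1,\qquad(\theta^2j^2-m^2)k^2=m^2-1.$$

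This proves the last assertion. It also shows that $|j|>m$, except at $P_1$ and $P_2$. The detunings are $q_2\omega_s(1+j/m)$ and $q_2\omega_s(1+\theta^2j/m)$.

Any further zero of $D$ is therefore longitudinal, and satisfies

$$j=-(m+d),\quad d\ge2\text{ even},\quad\theta^2=\frac m{m+d},\quad k^2=\frac{m^2-1}{md}.$$

These relations force $m\ge2$ and determine $m$ and $d$.

A transverse neighbour of frequency $(m-1)\omega$ is impossible, because

$$\lambda_\perp(jk\pm k)\ge\lambda_\parallel(jk)-|k|>(m-1)\omega.$$

A transverse neighbour $((m+1)\omega,j'k)$, with $|j'|=m+d\pm1$, would satisfy

$$\frac{j'^2-(m+1)^2}d=\frac{m^2(m+2)}{m^2-1}\in\Big(m+2,\ \tfrac43(m+2)\Big].$$

With the plus sign, the left side is $2m+d+2$, which is too large. With the minus sign it is $(1-2/d)(2m+d)$. This is at most $m+2$ for $d\le4$, and at least $\frac43(m+3)$ for $d\ge6$. ∎

## 4. WKB computations

### 4.1. Reduction to characteristic harmonics

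Let $\nu=h$ in the Raman regime and $\nu=h^{3/2}$ in the Brillouin regime. We look for a formal series $U$ in powers of $\mu$ whose coefficients are real finite sums $\sum_PU_P(T,p)e^{i\phi_P}$. The variables are

$$T=\nu\tau-T_*,\qquad p=(t,x,Y)=(h^2\tau,h^2X_1,hX_\perp),$$

and the shift $T_*$ is chosen later. Equation (2.1) becomes

$$\nu\partial_TU+\mathcal L_0U+h\mathcal L_1U=hQ_0(U,U)+h^2\mathcal R(U).\tag{4.1}$$

On the harmonic $P$ we have $\mathcal L_0=-i\omega_P+A(ik_P)$, and $Q_0$ is $Q$ with $\nabla$ replaced by $ik_Pe_1$. The operator $\mathcal L_1$ consists of $A_1(ik_P)$, the terms in $\delta_P$, and the transverse derivatives in $A$. The letters $\mathcal R,\mathcal R_1,\mathcal R_2$ denote formal series in $\mu$ whose coefficients are functions of the unknown and finitely many of its $(T,p)$ derivatives.

Let $\Pi$ project onto $\ker\mathcal L_0$, and set $V=\Pi U$. Applying $\mathcal L_0^{-1}(1-\Pi)$ to (4.1) and iterating, we express $(1-\Pi)U$ uniquely as $h$ times a formal series in $V$.

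We have $\Pi\mathcal L_1\Pi=iD$. Indeed, the compression of $\partial_\zeta A$ to an eigenspace is $i\partial_\zeta\lambda_j$, we have $\partial_\eta\lambda_j=0$ at $\eta=0$, and $A_1$ maps fast vectors to ionic ones. So (4.1) is equivalent to

$$(\nu/h)\,\partial_TV+iDV=\Pi Q_0(V,V)+h\mathcal R_1(V).\tag{4.2}$$

**Proposition 4.1.** *Equation* (4.2) *reduces to a system*

$$\partial_T\mathcal V=F(\mathcal V)+\mu\mathcal R_2(\mathcal V),\tag{4.3}$$

*where $F$ is a quadratic polynomial containing no derivatives. The field $F$ leaves invariant the space of three waves*

$$e_\perp(a_1)e^{i\phi_1}+e_\perp(a_2)e^{i\phi_2}+b\,e\,e^{i(\phi_1-\phi_2)}+\mathrm{c.c.},$$

*where $e=e_\parallel$ (Raman) or $e=e_s$ (Brillouin). On this space $\partial_T\mathcal V=F(\mathcal V)$ reads*

$$\partial_Ta_1=-\frac i{2\omega}ba_2,\qquad\partial_Ta_2=-\frac i{2\omega_2}\bar ba_1,\qquad\partial_Tb=-ic\,a_1\cdot\bar a_2.\tag{4.4}$$

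*In the Brillouin regime, $\mathcal V$ carries the components outside $\pm P_1,\pm P_2$ divided by $\mu$, and the reduction is valid where the leading term has $|a_1|^2+|a_2|^2<g_*^2$.*

### 4.2. Proof in the Raman regime

Take $\mathcal V=V$ and $F(V)=-iDV+\Pi Q_0(V,V)$. Here $D$ vanishes on fast harmonics. Projecting the interactions of Lemma 3.1 onto $e_\perp$ and $e_\parallel$ gives (4.4). The other products have zero projection:

- The harmonics $2P_1$, $2P_2$ and $P_1+P_2$ satisfy $\omega_P^2-k_P^2\ge4$, so they are not characteristic.
- The harmonics $P_1+P_3$ and $P_2-P_3$ carry transverse currents. They lie on the line through $P_1$ and $P_2$, which meets the transverse hyperbola at no third point.
- The harmonic $2P_3$ carries a longitudinal vector, and it is neither longitudinal nor slow.
- At $P=0$, only the $E$ component of $Q_0$ can be nonzero, and $\Pi_0$ annihilates it. ∎

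### 4.3. Proof in the Brillouin regime

Write $V=V^m+\mu(V^0+V^d)$. Here $V^m$ is carried by $\pm P_1,\pm P_2$, $V^0$ lies in the rest of $\ker D$, and $V^d$ lies in the range of $D$. Denote the projectors by $\Pi^m,\Pi^0,\Pi^d$. We claim that

$$\Pi Q_0(V^m,V^m)=0,\qquad\Pi^0Q_0(V^m,V^0+V^d)=0,\qquad\Pi^dQ_0(V^m,V^0)=0.$$

The first identity follows from Lemma 3.1(a), since harmonics with $|m|=2$ and $|j|\le2$ are not characteristic.

For the other two, note that interaction with $V^m$ changes $m$ by one. A slow harmonic is therefore reached only from fast ones, and the resulting vector is fast. The harmonic $P_*$ has no slow or transverse neighbour, so it neither receives nor produces a contribution. The mean mode feeds only $\pm P_1,\pm P_2$. So does the acoustic wave, because it generates transverse currents at $|m|=1$.

Hence (4.2) becomes

$$\begin{aligned}
\partial_TV^m&=2\Pi^mQ_0(V^m,V^0+V^d)+O(\mu),\\
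\partial_TV^0&=\Pi^0Q_0(V^0+V^d,V^0+V^d)+\Pi^0\mathcal R_1(V^m)+O(\mu),\\
\big(iD-2\Pi^dQ_0(V^m,\cdot)\big)V^d&=O(\mu).
\end{aligned}$$

The operator in the last line is block triangular, since it does not map fast harmonics to slow ones. Its slow block is $iD$. Its fast block is $iD$ plus finitely many transverse–longitudinal couplings, by Lemmas 3.1 and 3.3. These couplings are absent unless $k^2,\theta^2\in\mathbb Q$. If they are present, the block is invertible for small $V^m$, and this defines $g_*$.

We can thus eliminate $V^d$, which is $O(\mu)$, and take $\mathcal V=(V^m,V^0)$.

It remains to compute $\Pi^0\mathcal R_1(V^m)$ at $\mu=0$. This expression is at most cubic in $V^m$, so it vanishes at $\pm P_*$. To find its slow part, let $U=V^m+O(h)$ be the series associated with $V=V^m$. Its residual in (2.1) is

$$\mathcal F=\nu\partial_TV^m-h^2\mathcal R_1(V^m).$$

Apply $S(\nabla)$ and use (2.2). The quantities $\Omega,n,\nabla\cdot v,v_i,n_i$ are all $O(h)$. On harmonics with $\omega_P\ne0$, the equation for $\Omega$ then gives $\Omega=O(\nu)$. So on slow harmonics, $hSQ+h^2SR=O(h^{5/2})$.

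On those harmonics, $U$ is fast and equals $hA^{-1}Q_0(V^m,V^m)$ to leading order. Consequently

$$S(\nabla)U=O(h^2),\qquad v_i=0,\qquad n_i=0,\qquad E=-\tfrac{\theta h}2\lambda_\parallel^{-2}\nabla|v|^2+O(h^{3/2}).$$

It follows that $S\mathcal F=(0,0,-hE/\theta,0)+O(h^{5/2})$. The slow part of $\mathcal R_1(V^m)$ is therefore, at leading order, the force

$$-\tfrac12\lambda_\parallel^{-2}\,\partial_1|v|^2\,e_1$$

in the equation for $v_i$, with $\partial_1=ik_P$.

This force vanishes at $P=0$. At $P_3$ it equals $-2ik\lambda_\parallel(2k)^{-2}(a_1\cdot\bar a_2)e_1$, and projection onto $e_s$ gives the third equation of (4.4). The first two equations follow from Lemma 3.1(b). Finally, $Q_0$ vanishes on pairs of acoustic waves, since they have $v=0$. ∎

### 4.4. The heteroclinic orbit and its correctors

With $\rho=\chi e^{\gamma T}$, differentiation shows that (4.4) has the solution

$$a_1=g\,\frac{1-\rho^2}{1+\rho^2},\qquad a_2=g\sqrt{\frac\omega{\omega_2}}\,\frac{2\rho}{1+\rho^2},\qquad b=-2i\gamma\sqrt{\omega\omega_2}\,\frac{2\rho}{1+\rho^2}.\tag{4.5}$$

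Call it $\mathcal V_0$. As $T\to-\infty$, it tends to $\mathcal V_\infty=(g,0,0)$. In the Brillouin regime it satisfies $|a_1|^2+|a_2|^2=|g|^2$.

The series $U_a$ solves (4.1) and does not depend on $T$. It therefore gives a solution $\mathcal V_a=\mathcal V_\infty+O(\mu)$ of (4.3).

By Lemma 3.3, the linearizations $F'(\mathcal V_0)$ and $F'(\mathcal V_\infty)$ split into one finite block and constant skew-Hermitian blocks. Choose $\beta\in(0,\gamma(p_0))$ different from the real parts of the eigenvalues of $F'(\mathcal V_\infty(p_0))$. Fix a compact product neighbourhood $\mathcal O$ of $p_0$ on which this remains true, with $\beta<\gamma$ and $|g|<g_*$. Take $\chi$ supported in the interior of the spatial factor of $\mathcal O$.

Let $\mathcal D$ be the class of smooth functions on $\mathbb R\times\mathcal O$ that vanish for $(x,Y)\notin\operatorname{supp}\chi$ and whose derivatives of all orders are $O(e^{\beta T})$ as $T\to-\infty$. Then $\mathcal V_0-\mathcal V_\infty\in\mathcal D$.

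**Proposition 4.2.** *Equation* (4.1) *has a formal solution $U$ such that $\mathcal V$ has leading term* (4.5) *and all coefficients of $U-U_a$ belong to $\mathcal D$.*

*Proof.* Write $\mathcal V=\mathcal V_a+\sum_j\mu^jW_j$, with $W_0=\mathcal V_0-\mathcal V_\infty$. For $j\ge1$ we must solve

$$\partial_TW_j=F'(\mathcal V_0)W_j+G_j.$$

The source $G_j$ is a smooth function of $\mathcal V_a$, $W_0,\dots,W_{j-1}$ and their derivatives. It vanishes when these $W$'s vanish. By induction, it has finitely many harmonics and belongs to $\mathcal D$.

On each block, the choice of $\beta$ provides a Green function for $\partial_T-F'(\mathcal V_\infty)$ that is $O(e^{\beta T-c'|T|})$ for some $c'>0$, together with its $p$ derivatives. Moreover $F'(\mathcal V_0)-F'(\mathcal V_\infty)=O(e^{\beta T})$. The associated integral equation is therefore a contraction in $e^{\beta T}L^\infty(-\infty,T_1)$, for $T_1$ sufficiently negative.

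Differentiating this equation bounds all derivatives. The linear differential equation extends the solution to $T\ge T_1$. The solution is real, and it vanishes at every $p$ where $G_j(\cdot,p)\equiv0$. Thus $W_j\in\mathcal D$. ∎

We extend $U$ by $U_a$ for $(x,Y)\notin\operatorname{supp}\chi$.

## 5. Upper bounds

### 5.1. The approximate solution

Fix $K$ and $T_0$, and set

$$T_*=K|\ln\varepsilon|/\beta,\qquad\tau_*=(T_*+T_0)/\nu,\qquad L=|\ln h|.$$

Truncate $U$ at order $\mu^N$, and cut off its amplitudes to $(x,Y)$ frequencies at most $h^{-1/4}$. The cut-off changes them by $O(h^\infty)$. Call the result $\bar u(\tau,X)$. On $[0,\tau_*]$, its residual $r$ in (2.1) satisfies

$$\|r\|_{H^s}\le C_{N,s}\,h^{-2}\mu^{N+1},\tag{5.1}$$

where $h^{-2}$ comes from the change of variables.

In the rest of this section, $\|\cdot\|$ is the norm of $L^2(dX)$. Constants may depend on $K$ and $T_0$. They do not depend on $N$, provided $h$ is small in terms of $N$; this is possible because $\beta$ and $\chi$ do not depend on $N$.

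Let $w=u-\bar u$. In the Raman regime let $M=\langle\zeta\rangle^3$, and in the Brillouin regime let $M$ be given by (5.2) below. Set

$$z=M(\tau,D_X)w,\qquad\Delta=\|z(0)\|+\sup_{[0,\tau_*]}\|Mr\|.$$

**Proposition 5.1.** *There is $C_1$, independent of $N$, such that if $\Delta\le h^{C_1+4}$, then $u$ exists on $[0,\tau_*]$ and $\|z\|\le h^{-C_1}\Delta$.*

In the Raman regime this is the standard $H^3$ estimate for symmetric hyperbolic systems. While $\|z\|\le1$, it gives $\frac d{d\tau}\|z\|\lesssim h\|z\|+\Delta$, and we have $h\tau_*\lesssim L$. We now treat the Brillouin regime.

### 5.2. A decreasing weight

Let $\Gamma$ be a large constant, and define

$$\varpi=h^{3/4}|\xi|+h^{-1/4}|\eta|,\qquad d(\xi)=\operatorname{dist}(\xi,k\mathbb Z),\qquad\Psi=\Gamma h\tau_*\,d+\varpi,$$

$$M=\langle\varpi\rangle^3\exp\big((2-\tau/\tau_*)\Psi\big).\tag{5.2}$$

The functions $\varpi$ and $\Psi$ are even and subadditive. Hence

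$$|\ln M(\zeta)-\ln M(\zeta')|\le5\Psi(\zeta-\zeta').\tag{5.3}$$

For coefficient functions, $f=O(a)$ will mean $\int\langle\zeta\rangle^2e^{5\Psi}|\hat f|\,d\zeta\lesssim a$. This norm is submultiplicative up to a constant.

Since $h\tau_*\approx h^{-1/2}L$, we have $\Psi\le1$ on the spectrum of $\bar u$. Harmonics with $\delta_P\ne0$ have amplitudes in $\mathcal D$, so

$$\int\Psi\langle\zeta\rangle^2|\hat{\bar u}|\,d\zeta\lesssim h^{3/4}+h^{1/2}Le^{\beta T}.\tag{5.4}$$

A term of order $\mu^j$ in $\bar u$ satisfies the same bound with an extra factor $\mu^j$.

Let $\psi_\ell=k_\ell X_1-\omega_\ell\tau$. By Section 4, $\bar u=\bar u^0+\bar u^1$, where

$$\bar u^0=\sum_\ell g_\ell e^{i\psi_\ell}\vec e_\ell,\qquad\bar u^1=\mu\big(b\,e_se^{i(\phi_1-\phi_2)}+\mathrm{c.c.}\big)+O(h),$$

and

$$g_\ell=O(1),\qquad\partial_\tau g_\ell,\ \nabla g_\ell,\ \bar v^1,\ \bar\Omega,\ \nabla\cdot\bar v,\ \partial_\tau\bar n=O(h).\tag{5.5}$$

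We first prove a priori estimates under the assumption $\|z\|\le h^3$. Let $\mathcal N(w)$ collect the terms of the equation for $w$ that are at least quadratic. They contain at most one derivative and have a prefactor $h$ or smaller. We have $|\zeta|\le h^{-3/4}\varpi$ and $\|\langle\varpi\rangle^{-2}\|_{L^2}\approx h^{-1/8}$. Subadditivity and Young's inequality therefore give

$$\|\langle\varpi\rangle^{-a}M\mathcal N(w)\|\lesssim\|z\|\,\|\langle\varpi\rangle^{1-a}z\|,\qquad a\in\{\tfrac12,1\}.\tag{5.6}$$

Set

$$\mathcal B=\sum_\ell g_\ell e^{i\psi_\ell}B_\ell(D_X),\qquad\Theta=h^{3/2}(1+Le^{\beta T})+h^{7/4}L\varpi.$$

Then $z$ solves

$$\partial_\tau z+(A+hA_1+\Psi/\tau_*)z=h\mathcal Bz-\theta h\,\bar v^1\cdot\nabla\mathsf Jz+f-Mr,\tag{5.7}$$

$$\|\Theta^{-1/2}f\|\lesssim\|\Theta^{1/2}z\|.$$

To check the bound on $f$, note that $h^{7/4}L\varpi=h^{5/2}L|\xi|+h^{3/2}L|\eta|$, and that $\Theta(\zeta)\le\Theta(\zeta')(1+\varpi(\zeta-\zeta'))$. The terms in $f$ are the following.

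- Zero-order terms from $\bar u^1$, $\nabla g_\ell$ and $R$, of size $h^{3/2}$.
- The ionic convection, of size $h^{5/2}|\zeta|$.
- Commutators with $M$. The linearized source $2hQ(\bar u,\cdot)$ has size $h(1+|\eta|)+h^2|\zeta|$, because $\bar v^0$ is transverse. By (5.3), commutation multiplies this by the right side of (5.4), and the product is $\lesssim\Theta$.
- The nonlinear terms, which are covered by (5.6).

### 5.3. The slow components

**Lemma 5.2.** *For every fixed ball $\mathbb B$ in frequency space,*

$$\|1_{\mathbb B}\Pi_0z(\tau)\|\lesssim h\|z(\tau)\|+h^2\int_0^\tau\|z\|\,d\tau'+(1+\tau)\Delta.$$

*Proof.* Denote the components of $w$ by primes. Write $\simeq$ for equality up to terms whose $M$-weighted norm on each fixed ball is $\lesssim h^2\|z\|+\Delta$. By (5.6), this includes the nonlinear terms.

Let $\bar n^0$ be the density of the leading acoustic wave in $\bar u^1$. Equations (2.2) and (5.5) give

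$$\partial_\tau\Omega'\simeq\theta h\nabla\times(\bar v^0\times\Omega'),\qquad\partial_\tau\tilde n'+h\nabla\cdot v_i'\simeq\theta h\,\bar n^0\nabla\cdot v'\simeq-\partial_\tau(h\bar n^0n').$$

Moreover,

$$h\partial_\tau v'\simeq-h(\mathsf K_2E'+\theta\nabla\tilde n'),\qquad\partial_\tau v_i'\simeq hE'/\theta-\alpha^2h\nabla n_i',\qquad\partial_\tau n_i'\simeq-h\nabla\cdot v_i'.$$

The field $\Xi=\sum_\ell(i/\omega_\ell)g_\ell e^{i\psi_\ell}a_\ell$ satisfies $\partial_\tau\Xi=\bar v^0+O(h)$. Define

$$\mathbf s=\Big(\Omega'-\theta h\nabla\times(\Xi\times\Omega'),\ \ \tilde n'+h\bar n^0n',\ \ v_i'+\tfrac h\theta\mathsf K_2^{-1}v',\ \ n_i'\Big).$$

The identities above give $\partial_\tau\mathbf s+hA_s\mathbf s\simeq0$, with $A_s$ as in (3.1).

The group $e^{-\tau hA_s}$ is uniformly bounded on $\mathbb B$, since $A_s$ is conjugate to a skew-adjoint matrix. The weight $M$ decreases in time. Duhamel's formula therefore bounds $\|1_{\mathbb B}M\mathbf s\|$ by the last two terms in the lemma.

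Finally, $\|1_{\mathbb B}M(\mathbf s-Sw)\|\lesssim h\|z\|$, and $|\Pi_0\hat w|\lesssim|S\hat w|$ on $\mathbb B$. ∎

### 5.4. A modified energy

The resonance phases are

$$\Phi_{\ell jj'}(\zeta)=\lambda_j(\zeta+k_\ell)-\lambda_{j'}(\zeta)-\omega_\ell.$$

If $j=j'$, then $|\Phi_{\ell jj'}|\ge\omega-|k|>0$. If $j\ne j'$, then $|\Phi_{\ell jj'}|\gtrsim|\zeta|$ for $|\zeta|\ge r_0$, where $r_0$ is a large constant.

Take $\chi_1\in C_c^\infty$, with values in $[0,1]$ and equal to one for $|\zeta|\le r_0+|k|$. Set

$$H=1+\chi_1\,(|A|^{-1}-1)(1-\Pi_0).$$

This symbol is smooth, uniformly positive, and commutes with $A$. Let $\mathbb B$ be a large ball containing the support of $\chi_1$ and its neighbourhood of radius one.

Differentiate $\langle Hz,z\rangle$ using (5.7). The operator $A$ contributes nothing. The operator $hA_1$ contributes $O(h\|1_{\mathbb B}\Pi_0z\|\|z\|)$, since $(H-1)A_1z$ involves only the component $v_i$. The convection by $\bar v^1$ contributes $O(h^2\|z\|^2)$, after integration by parts.

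Since $\nabla g_\ell=O(h)$, the contribution of $h\mathcal B$ is

$$h\,\mathrm{Re}\sum_\ell\langle g_\ell e^{i\psi_\ell}\Sigma_\ell(D_X)z,z\rangle+O(h^2\|z\|^2),$$

where

$$\Sigma_\ell(\zeta)=H(\zeta+k_\ell)B_\ell(\zeta)+B_{-\ell}(\zeta+k_\ell)^*H(\zeta).$$

The symbol $\Sigma_\ell$ is bounded, because its first-order terms cancel where $H=1$. We split it into blocks $\Pi_j(\zeta+k_\ell)\Sigma_\ell\Pi_{j'}(\zeta)$, and set

$$3c_0=1+\lambda_\parallel(k)-\omega>0.$$

For $|\zeta|\le r_0$ there are four cases.

1. *One of the frequencies is zero.* The contribution is $O(h\|1_{\mathbb B}\Pi_0z\|\|z\|+h^2\|z\|^2)$.
2. *Both are nonzero, with the same sign.* The block vanishes, by Lemma 3.2.
3. *The signs are opposite and $d(\xi)>c_0$.* The contribution is at most $Ch\|d^{1/2}z\|^2$, with $C$ independent of $\Gamma$. The term $\Psi/\tau_*\ge\Gamma hd$ absorbs it once $\Gamma$ is large.
4. *The signs are opposite and $d(\xi)\le c_0$.* Then
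$$|\Phi_{\ell jj'}|\ge\lambda_\parallel(\xi+k_\ell)+\lambda_\parallel(\xi)-\omega\ge1+\lambda_\parallel(k)-2d(\xi)-\omega\ge c_0.$$

On the blocks of case 4, and on all blocks with $|\zeta|>r_0$, define $C_\ell=i\Sigma_\ell/\Phi_{\ell jj'}$. Set $C_\ell=0$ elsewhere. These symbols are bounded. The modified energy is

$$\mathcal E=\langle Hz,z\rangle+h\,\mathrm{Re}\sum_\ell\langle g_\ell e^{i\psi_\ell}C_\ell(D_X)z,z\rangle\approx\|z\|^2.$$

When we differentiate the second term, $A$ and $\partial_\tau\psi_\ell$ multiply each block of $C_\ell$ by $i\Phi_{\ell jj'}$. This cancels the corresponding block of $\Sigma_\ell$. The other terms are as follows.

- The terms with $\partial_\tau g_\ell$ and $[A,g_\ell]$ are $O(h^2\|z\|^2)$.
- So are the terms with $hA_1$. Indeed, $C_\ell$ has no ionic entries, and the derivatives in $A_1$ act only within the ionic components.
- The terms with $h\mathcal B$ and $\bar v^1$ have size $h^2(1+|\eta|)+h^3|\zeta|\lesssim\Theta$.
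- The terms with $f$ are $O(h\|\Theta^{1/2}z\|^2)$.
- The terms with $\Psi/\tau_*$ are $O(h\tau_*^{-1}\|(1+\Psi)^{1/2}z\|^2)$.

Since $h^{7/4}L\ll1/\tau_*$, the term $\Psi/\tau_*$ in (5.7) absorbs all remainders involving $\varpi$ or $\Psi$. We obtain

$$\mathcal E'\lesssim h^{3/2}(1+Le^{\beta T})\,\mathcal E+\big(h\|1_{\mathbb B}\Pi_0z\|+\Delta\big)\mathcal E^{1/2}.$$

### 5.5. End of the proof of Proposition 5.1

Set $\mathcal Y=\mathcal E^{1/2}+h^{3/2}\int_0^\tau\mathcal E^{1/2}$. By Lemma 5.2,

$$\mathcal Y'\lesssim h^{3/2}(1+Le^{\beta T})\,\mathcal Y+h^{-1}\Delta.\tag{5.8}$$

Now

$$\int_0^{\tau_*}h^{3/2}(1+Le^{\beta T})\,d\tau\le T_*+T_0+Le^{\beta T_0}/\beta\lesssim L.$$

Hence $\|z\|\le h^{-C_1}\Delta\le h^4$, which improves the assumption $\|z\|\le h^3$.

To justify the computation, project the equation for $w$ onto frequencies in a large ball. This gives an ordinary differential equation in $L^2$. The projector commutes with all the multipliers above, and it does not affect the identities on fixed balls in Lemma 5.2. The estimates are therefore uniform in the radius. Letting the radius tend to infinity gives a solution with the stated bound. It belongs to $C([0,\tau_*];H^\infty)$, and it is unique by the classical theory. ∎

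## 6. Endgame

### 6.1. Proof of Theorem 2

If (1.1) is not required, take $u(0)=\bar u(0)$.

Suppose instead that $U_a$ satisfies (1.1) formally. The quantities $\nabla\cdot B$ and $\theta\nabla\cdot E+(e^{hn}-e^{hn_i})/h$ are conserved, and for $U$ their coefficients lie in $\mathcal D$. On each harmonic, a lowest nonzero coefficient would be annihilated by a nonzero constant or by $\partial_T$. This is impossible in $\mathcal D$, so $U$ satisfies (1.1) formally.

It follows that $\nabla\cdot\bar B=\partial_1f_0$, with $f_0$ of order $\mu^{N-1}$. Indeed, if $(k_P,\delta_P)\neq(0,0)$, then $\partial_1$ can be inverted on the spectrum of that harmonic at a cost $O(h^{-1})$. On the other harmonics, $f_0$ consists of the last two terms retained in $\bar B\cdot e_1$.

We then modify the datum $\bar u(0)$ by taking

$$B=\bar B-f_0e_1,\qquad n_i=h^{-1}\ln\big(e^{h\bar n}+\theta h\nabla\cdot\bar E\big).$$

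The new datum satisfies (1.1) exactly, and the modification is of order $\mu^{N-1}$.

In both cases (1.2) holds for $N$ large, because the coefficients of $U-U_a$ at $\tau=0$ are $O(e^{-\beta T_*})=O(\varepsilon^K)$.

We next bound $\Delta$. In the Raman regime, (5.1) suffices. In the Brillouin regime, $M^2\lesssim e^{5\Psi}$, so the product estimate gives $\|M^2r\|\lesssim h^{-2}$. Then

$$\|Mr\|\le\|r\|^{1/2}\|M^2r\|^{1/2}\le C_Nh^{N/4-2}.$$

The same interpolation applies to $w(0)$. Thus $\Delta\le h^{N/4-3}$.

Since $C_1$ does not depend on $N$, we can choose $N$ so large that Proposition 5.1 applies. It gives $\|u-\bar u\|_{L^\infty}\lesssim h^{-1/8}\|z\|\le h$. The leading term of $\bar u$ is given by (4.5), and (1.3) follows. ∎

### 6.2. Proof of Theorem 1

If (R) holds, we use the Raman regime. If it fails, then $\lambda_\perp(k_2)+\lambda_\parallel(k-k_2)>\omega$ for all $k_2$. Taking $k_2=0$ shows that the Brillouin regime applies.

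The function $g(0,\cdot)$ is continuous, is not identically zero, and tends to zero at infinity. So a point $p_0$ with $0<|g(p_0)|<g_*$ exists.

Take $T=T_0$ and $Y=Y_0$, and let $x$ vary over one wavelength around $x_0$. With $\gamma=\gamma(p_0)$, formula (1.3) gives

$$E_\perp-E_{a,\perp}=-(1+\tanh\gamma T_0)E_{a,\perp}+O(1/\cosh\gamma T_0)+o(1).$$

For $T_0$ large, the deviation is arbitrarily close to twice the local amplitude of $E_a$. If $g_*=\infty$, we choose $p_0$ where that amplitude is maximal. ∎

### 6.3. Proof of Theorem 3

Let $\bar u$ be obtained from $U_a$ as in Section 5.1, with $N$ large. We claim that

$$\|z(\tau)\|\le h^{-C}e^{C\nu\tau}\Delta\tag{6.1}$$

for $\tau\le T_a h^{-2}$, as long as $\|z\|\le h^3$, with $C$ independent of $K$ and $N$. Here $\nu=\varepsilon^{1-\kappa}$. Since $\Delta\lesssim h^{2K-4}$, this implies the theorem.

For $\kappa=1/2$, (6.1) is the standard $H^3$ estimate. Suppose now that $(1-\theta^2)k^2<3$. We repeat Sections 5.2–5.5 with $M=\langle\varpi\rangle^3$ and without the term $\Psi/\tau_*$. That term was used in three places.

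*Resonances of opposite signs.* By convexity,

$$\lambda_\parallel(\zeta+k_\ell)+\lambda_\parallel(\zeta)\ge2\lambda_\parallel(k/2)>\omega.$$

So all these blocks can be treated as in case 4.

*Commutators with $M$.* For $\zeta-\zeta'$ in the spectrum of $\bar u$, we now have

$$|M(\zeta)/M(\zeta')-1|\lesssim\varpi(\zeta-\zeta')/\langle\varpi(\zeta')\rangle.$$

The convection by $\bar u$ has size $h|\eta|+h^2|\zeta|\lesssim h^{5/4}\varpi$, and the first $\varpi$-moment of $\bar u$ is $O(h^{3/4})$. Its commutator with $M$ is therefore $O(h^2)$. The zero-order commutators are $O(h^{7/4})$.

The argument for (5.6) bounds the nonlinear commutators and the semilinear terms by $C\|z\|^2$. The remaining convective terms, other than $h\mathcal B$, involve real vector fields of size $O(h^2)$. Against $H$ they contribute $O(h^2\|z\|^2)$, by integration by parts.

*Convection acting on the corrector.* Let $B_\parallel'$ be the part of the magnetic perturbation parallel to $\zeta$. Its time derivative is a component of $-r$, so $\|MB'_\parallel\|\le(1+\tau)\Delta$. For $|\zeta|>r_0$, we may thus remove the entries of $\Sigma_\ell$ involving $B_\parallel$ before defining $C_\ell$. They are estimated like the slow terms.

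For $|\zeta|>r_0$, $C_\ell$ is a symbol of order zero, and its blocks with $j\ne j'$ are $O(|\zeta|^{-1})$. Up to $O(|\zeta|^{-1})$:

- the transverse projectors act only on $(B_\perp,E_\perp)$;
- the longitudinal projectors act only on $(v_\parallel,n)$;
- $\Pi_0$ projects onto $B_\parallel$, $E_\parallel$, $v_\perp$ and the ions.

In this list, $\perp$ and $\parallel$ are relative to $\zeta$. At these frequencies, $\Sigma_\ell$ couples only $E$ with $n$, and $v$ with $(B,v)$. After removing $B_\parallel$, we therefore have $[C_\ell,\mathsf J]=O(|\zeta|^{-1})$.

Let $\mathbf v=\theta hv$ be the full convecting field, which is $O(h)$. The commutator

$$[g_\ell e^{i\psi_\ell}C_\ell(D_X),\ \mathbf v\cdot\nabla\mathsf J]$$

is then $O(h)$ on $L^2$. Since $\mathbf v\cdot\nabla\mathsf J$ is skew-adjoint up to $O(h)$, the electronic convection contributes $O(h^2\|z\|^2)$ to the derivative of the corrector. The ionic convection contributes nothing, because $C_\ell$ has no ionic entries.

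Hence (5.8) holds without the term $Le^{\beta T}$, and (6.1) follows. ∎
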